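\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\crno}{cr}

\title{The Strong Hanani--Tutte Theorem on the Klein Bottle\\ and its Failure on the Triple Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong Hanani--Tutte theorem on the Klein bottle. The proof replaces the rotations at the vertices by binary self-dual codes. It uses neither forbidden minors nor any earlier Hanani--Tutte theorem, and it covers the sphere and the projective plane as well. We also give a counterexample on the orientable surface of genus three. This leaves the double torus as the only undecided orientable surface.
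\end{abstract}

\section{Introduction}

Two edges of a graph are \emph{independent} if they have no common endpoint. A \emph{Hanani--Tutte drawing}, or \emph{HT-drawing}, is a drawing in which any two independent edges cross an even number of times. The \emph{strong Hanani--Tutte theorem holds} on a closed surface if every graph with an HT-drawing on that surface embeds into it.

The theorem is known to hold on the sphere~\cite{Han34,Tut70}, on the projective plane~\cite{PSS09a,CKPPT17} and on the torus~\cite{FPS21}. It fails on the orientable surfaces of genus at least four~\cite{FK19a}. Fulek, Pelsmajer and Schaefer~\cite{FPS21} list the open cases: the double torus, the triple torus, and the non-orientable surfaces starting with the Klein bottle. Our main result settles the simplest of these surfaces.

\begin{theorem}[Strong Hanani--Tutte for the Klein bottle]\label{t:klein}
Every graph with a Hanani--Tutte drawing on the Klein bottle embeds into the Klein bottle.
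\end{theorem}

Together with the earlier results, this shows that the theorem holds on every closed surface of non-negative Euler characteristic. Our second result settles the triple torus.

\begin{theorem}\label{t:triple}
There is a graph that has a Hanani--Tutte drawing on the orientable surface of genus three and does not embed into this surface.
\end{theorem}

We do not decide the double torus, nor the surfaces with three or more crosscaps.

\paragraph{The Hanani--Tutte theorem on surfaces and related results.}
Pelsmajer, Schaefer and Stasi~\cite{PSS09a} handled the projective plane using its forbidden minors. Colin de Verdi\`ere, Kalu\v{z}a, Pat\'ak, Pat\'akov\'a and Tancer~\cite{CKPPT17} found a direct proof, with the aim of reaching further surfaces. The proof for the torus~\cite{FPS21} refines the redrawing techniques of these papers and ends with an extensive case analysis.

The \emph{weak} theorem, in which adjacent edges must cross evenly too, holds on every surface~\cite{CN00,PSS09b}. So does an approximate version of the strong theorem: the genus of a graph is bounded by a function of the least genus of an HT-drawing. Fulek and Kyn\v{c}l~\cite{FK18} derived this from a theorem of Robertson and Seymour~\cite{RS24}. For the Klein bottle, it was open even whether a graph embeds when it has a drawing in which only adjacent edges cross; see~\cite{FK19a}.

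HT-drawings can be described by ranks of matrices over $\Z_2$. This was developed by Schaefer and \v{S}tefankovi\v{c}~\cite{SS13}, Fulek and Kyn\v{c}l~\cite{FK19b} and Bikeev~\cite{Bik20}, in analogy with a result of Mohar~\cite{Moh89} on embeddings. The description used below is a local counterpart of theirs.

\paragraph{Our approach---virtual rotation systems.}
An HT-drawing has no faces, so Euler's formula is not available for it. We supply a substitute. An embedding can be encoded by three perfect matchings on a set of flags~\cite{Tut84}, one of which records the rotations at the vertices. A perfect matching spans a self-dual binary code. We allow more general self-dual codes at the vertices, in the spirit of Bouchet's isotropic systems~\cite{Bou87}. Such a \emph{virtual rotation system} has a vector space of faces, and hence an Euler characteristic. Every HT-drawing yields a virtual rotation system.

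We also enlarge the class of objects from graphs to \emph{pinched surfaces}, that is, surfaces in which some boundary points are identified; compare~\cite{CMM18}. The induction can then proceed by adding material to the object, so that an embedding of the simpler object contains an embedding of the original one. The precise statement is Theorem~\ref{t:embedding}.

\paragraph{The remainder of the proof.}
Linear algebra shows that a minimal counterexample has no loops, no triple connections and no vertex of degree less than four. Inequalities for the Euler characteristic then show, roughly, that it has no cycle disjoint from a connected part with two independent cycles. As with graphs without two disjoint cycles~\cite{Lov65}, very few possibilities remain, and we embed each of them.

Theorem~\ref{t:triple} follows the plan of Fulek and Kyn\v{c}l~\cite{FK19a}. They force four vertices of degree three to have equal rotations by attaching a grid, which costs three handles, and they observe that equal rotations force long faces. We use two vertices of degree six, so that one handle suffices for the grid. This requires a new drawing on the double torus.

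\paragraph{Organization of the paper.}
Sect.~\ref{s:virtual} introduces virtual rotation systems. In Sect.~\ref{s:embedding} we state Theorem~\ref{t:embedding} and derive it from auxiliary results, and in Sect.~\ref{s:klein} we deduce Theorem~\ref{t:klein}. The auxiliary results are proved in Sects.~\ref{s:reductions}--\ref{s:classification}. Sect.~\ref{s:triple} contains the proof of Theorem~\ref{t:triple} and can be read independently.

\section{Hanani--Tutte Drawings and Virtual Rotation Systems}\label{s:virtual}

Graphs are finite and simple unless we speak of a multigraph. All maps are piecewise linear, and drawings are in general position. Self-crossings of edges can be removed locally, so we assume that there are none. By $\crno(e,f)\in\Z_2$ we denote the parity of the number of crossings of distinct edges $e$ and $f$.

\paragraph{Self-dual codes.}
We identify subsets of a finite set with vectors over $\Z_2$, which we call \emph{words}. The \emph{weight} of a word is its size, and a word is \emph{even} if its weight is even. We write $x\cdot y$ for the standard scalar product, $\one$ for the all-one word and $\langle\dots\rangle$ for the linear span. A \emph{code} is a subspace $L$. It is \emph{self-orthogonal} if $L\subseteq L^\perp$ and \emph{self-dual} if $L=L^\perp$. A self-dual code on $2d$ coordinates has dimension $d$, consists of even words and contains $\one$.

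\begin{lemma}\label{l:codes}
Let $L$ be a self-dual code.
\begin{enumerate}[$(a)$]
\item If $D$ is a self-orthogonal code on the same coordinates, then $L^D:=(L\cap D^\perp)+D$ is self-dual. We write $L^z$ when $D=\langle z\rangle$.
\item Let $L\subseteq\Z_2^{A}\oplus\Z_2^{B}$, and let $L'\subseteq\Z_2^{B}\oplus\Z_2^{A'}$ be self-dual. Then the \emph{composition}
\[
\{(a,a')\colon (a,b)\in L\text{ and }(b,a')\in L'\text{ for some }b\}
\]
is self-dual.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(L^D)^\perp=(L+D)\cap D^\perp=L^D$. For $(b)$, apply $(a)$ to $L\oplus L'$ and $D=\{(0,b,b,0)\colon b\in\Z_2^B\}$. The result is the direct sum of $D$ and the composition, on disjoint sets of coordinates.
\end{proof}

\paragraph{Pinched surfaces.}
Let $P$ be a compact surface, possibly disconnected and possibly with boundary. We mark finitely many points of $\partial P$, at least one on each boundary circle, and call them \emph{corners}. We partition the corners into classes and identify each class to a point, called a \emph{vertex}. The resulting space $C$, together with these data, is a \emph{pinched surface}.

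The corners cut $\partial P$ into \emph{sides}. A \emph{flag} is an end of a side. Thus every side is a pair of flags, and so is every corner. A side is a \emph{loop} if both its flags are at the same vertex. Let $\Phi_v$ be the set of flags at a vertex $v$, and let $x_v$ denote the restriction of a word $x$ to $\Phi_v$. The corners at $v$ span a self-dual code $H_v$ on $\Phi_v$. The sides span a self-dual code $M$ on the set of all flags. We also regard the words of $M$ as sets of sides.

\begin{definition}\label{d:virtual}
A \emph{virtual rotation} at $v$ is a self-dual code $L_v$ on $\Phi_v$ with $L_v\cap H_v=\langle\one\rangle$. A \emph{virtual rotation system} $L$ consists of a virtual rotation at every vertex, and we call $(C,L)$ a \emph{virtual map}. Its \emph{face space} and its \emph{Euler characteristic} are
\[
K:=\{x\in M\colon x_v\in L_v\text{ for all }v\},\qquad \chi(C,L):=\chi(C)+\dim K.
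\]
If $C$ has $c$ components, the \emph{Euler genus} of $(C,L)$ is $\gamma(C,L):=2c-\chi(C,L)$.
\end{definition}

We call $L$ \emph{ordinary} if every $L_v$ is spanned by a perfect matching of $\Phi_v$. The condition $L_v\cap H_v=\langle\one\rangle$ then says that this matching and the corners form a single cycle. Replacing each vertex by a disk, with the corners attached according to this cycle, gives a surface. Its boundary circles form a basis of $K$. Capping them gives a closed surface of Euler characteristic $\chi(C,L)$.

\paragraph{Orientability.}
An orientation $o$ of $P$ directs the sides. Call a flag positive if it is the start of its side, and negative otherwise. For an even word $x$ with $x_+$ positive and $x_-$ negative flags, put $q_o(x):=(x_+-x_-)/2 \bmod 2$. Then
\begin{equation}\label{e:polar}
q_o(x+y)=q_o(x)+q_o(y)+x\cdot y.
\end{equation}
In particular, $q_o$ is linear on every self-orthogonal code. Every side and every corner has one flag of each sign, so $q_o$ vanishes on $M$ and on every $H_v$. We say that $L$ is \emph{orientable} if $P$ has an orientation $o$ such that $q_o$ vanishes on every $L_v$.

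\paragraph{From drawings to virtual maps.}
A \emph{polygon} is a component of $P$ that is a disk, and a \emph{digon} is a polygon with two sides. For a connected graph $G$ with at least one edge, let $C_G$ be the pinched surface obtained by thickening every edge to a digon.

\begin{proposition}\label{p:drawing}
Let $G$ be a connected graph with at least one edge and with an HT-drawing on a closed surface $S$. Then $C_G$ has a virtual rotation system $L$ with $\chi(C_G,L)\ge\chi(S)$. If equality holds and $S$ is non-orientable, then $L$ is non-orientable.
\end{proposition}

\begin{proof}
Take a small disk around every vertex and a thin band along every edge. We identify the two borders of each band with the sides of the corresponding digon. Fix a vertex $v$, and let $h_e$ be the corner of an edge $e$ at $v$. The pairs of flags that face each other across an angle at $v$ span a virtual rotation $R_v$. Define a linear map on $\Z_2^{\Phi_v}$ by
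\[
T_v(x):=x+\sum_{e\ne f}\crno(e,f)\,(x\cdot h_f)\,h_e,
\]
where the sum runs over ordered pairs of edges at $v$. This map fixes $H_v$ pointwise. It preserves the scalar product because $\crno$ is symmetric. Hence $L_v:=T_v(R_v)$ is a virtual rotation.

Consider the locally constant $\Z_2$-valued functions $c$ on the complement of the drawing whose jump across each edge $e$ has the same value $z_e$ along all of $e$. Every element $z$ of the cycle space of $G$ that is null-homologous in $S$ arises from two such functions. Let $r$ be the rank of the map $H_1(G;\Z_2)\to H_1(S;\Z_2)$. Then our functions form a space of dimension at least $2-\chi(G)-r$.

The values of $c$ next to the flags at $v$ form a word $c_v\in R_v$ with $c_v\cdot h_e=z_e$. Along a border of the band of $e=uv$, the value of $c$ changes by $\sum_{f\ne e}\crno(e,f)z_f$. Only the edges $f$ at $u$ and the edges $f$ at $v$ contribute to this sum, and $T_u$ and $T_v$ add exactly these two contributions. Thus the words $T_v(c_v)$ together form an element of $K$. This element is zero only if $c=0$. Therefore
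\[
\chi(C_G,L)\ge 2-r\ge\chi(S).
\]

Suppose that $\chi(C_G,L)=\chi(S)$ and that $L$ is orientable, with an orientation $o$. The word $T_v(x)+x$ lies in $H_v$, and it is orthogonal to $x$ because $\crno$ is symmetric. By~\eqref{e:polar}, $T_v$ preserves $q_o$, so $q_o$ vanishes on $R_v$. This means that the orientations of the bands extend over the vertex disks. Hence no cycle of $G$ reverses the orientation of $S$. Since $2-r=\chi(S)$, the cycles of $G$ generate $H_1(S;\Z_2)$, and so $S$ is orientable.
\end{proof}

\section{Embedding Theorem}\label{s:embedding}

The following theorem is our main technical result.

\begin{theorem}\label{t:embedding}
Let $(C,L)$ be a connected virtual map with $\chi(C,L)\ge0$. Then $C$ embeds into a closed connected surface $S$ with $\chi(S)\ge\chi(C,L)$. If $L$ is non-orientable, then $S$ can be chosen different from the torus.
\end{theorem}

In this section we state the ingredients of the proof and put them together. The first one is proved in Sect.~\ref{s:reductions}.

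\begin{lemma}\label{l:nonnegative}
Every virtual map satisfies $\gamma(C,L)\ge0$. If $\gamma(C,L)=0$, then $L$ is orientable.
\end{lemma}

\paragraph{Reduced maps.}
The induction is on the number of sides.

\begin{definition}
A virtual map is \emph{reduced} if no $L_v$ has a word of weight two, there is no loop, and any two vertices are joined by at most two sides. It is \emph{polygonal} if all components of $P$ are polygons. A \emph{core} is a connected, reduced, polygonal virtual map.
\end{definition}

\begin{proposition}\label{p:reduced}
A counterexample to Theorem~\ref{t:embedding} with the least number of sides is reduced.
\end{proposition}

For $A\subseteq\Phi_v$, let $L_v(A)$ and $H_v(A)$ consist of the words of $L_v$ and $H_v$ that are contained in $A$. For a set $U$ of vertices, let $E(U)$ be the set of sides with both ends in $U$, and let $K(U)$ consist of the words of $K$ that are contained in $E(U)$.

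\begin{observation}\label{o:core}
Let $v$ be a vertex of a core.
\begin{enumerate}[$(a)$]
\item We have $|\Phi_v|\ge8$. In particular, $v$ has at least four neighbours.
\item Every nonzero word of $L_v$ meets at least three corners.
\item The dimension of $L_v(A)$ is $0$ if $|A|\le3$, at most $1$ if $|A|\le5$, and at most $2$ if $|A|=6$.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose that a self-dual code of length $2d$ has no word of weight two. Its coordinates are then distinct linear functionals on the code, all taking the value $1$ on $\one$. Hence $2d\le2^{d-1}$, that is, $d\ge4$. This gives $(a)$ and the case $|A|=6$ of $(c)$. The rest of $(c)$ holds because nonzero words have even weight at least four. A nonzero word meeting at most two corners would be their union. It would lie in $L_v\cap H_v$ and differ from $\one$, which is impossible.
\end{proof}

\paragraph{Possible cores.}
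One configuration in a core behaves like a crosscap, and we treat it separately.

\begin{definition}
Let $W$ be a set of four vertices of a core that are pairwise joined by digons. For $w\in W$, let $A_w$ be the set of the six flags of these digons at $w$. We call $W$ a \emph{crosscap quadruple} if $\dim K(W)\ge2$ and $\dim L_w(A_w)=2$ for all $w\in W$.
\end{definition}

\begin{proposition}\label{p:quadruple}
Let $(C,L)$ be a core with a crosscap quadruple. Then there is a connected virtual map $(C',L')$ with fewer sides and with $\chi(C',L')\ge\chi(C,L)+1$ such that, whenever $C'$ embeds into a closed surface $S'$, the space $C$ embeds into $S'\#\RP^2$.
\end{proposition}

\begin{proposition}\label{p:classification}
Let $(C,L)$ be a core with $\chi(C,L)\ge0$ and with no crosscap quadruple. Then $\chi(C,L)=0$, and $C$ embeds into the Klein bottle.
\end{proposition}

Propositions~\ref{p:reduced} and~\ref{p:quadruple} are proved in Sect.~\ref{s:reductions}, and Proposition~\ref{p:classification} in Sect.~\ref{s:classification}.

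\begin{proof}[Proof of Theorem~\ref{t:embedding}]
Let $(C,L)$ be a counterexample with the least number of sides. It has a side, since otherwise we could take $S=C$. It is reduced by Proposition~\ref{p:reduced}.

Let $k$ be the number of boundary circles of $P$. We cut $P$ along a parallel copy of each of them and cap both sides of every cut by disks. This splits $(C,L)$ into cores $(C_1,L_1),\dots,(C_m,L_m)$, where $m\ge1$, and closed connected surfaces $Q_1,\dots,Q_p$. Conversely, $C$ is obtained by connecting these $m+p$ pieces with $k$ tubes. Thus $k\ge m+p-1$ and
\begin{equation}\label{e:tubes}
\gamma(C,L)=\sum_i\gamma(C_i,L_i)+\sum_j\bigl(2-\chi(Q_j)\bigr)+2(k-m-p+1).
\end{equation}
All terms are non-negative by Lemma~\ref{l:nonnegative}. Hence $\chi(C_i,L_i)\ge0$ for every $i$.

Each $C_i$ embeds into a non-orientable closed surface $S_i$ with $\chi(S_i)\ge\chi(C_i,L_i)$. If there is a crosscap quadruple, this follows from Proposition~\ref{p:quadruple} and the minimality of $(C,L)$. Otherwise it follows from Proposition~\ref{p:classification}. Now we connect the surfaces $S_i$ and $Q_j$ with the same $k$ tubes. We get a non-orientable closed surface $S$ containing $C$, and $\chi(S)\ge\chi(C,L)$ by~\eqref{e:tubes}. This is a contradiction.
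\end{proof}

\section{Proof of the Strong Hanani--Tutte Theorem on the Klein Bottle}\label{s:klein}

\begin{proof}[Proof of Theorem~\ref{t:klein}]
Let $G$ have an HT-drawing on the Klein bottle. We first make $G$ connected. Let $W$ be the vertex set of a component, and draw a new edge $e$ from $W$ to another component. Suppose that an edge $f$ is independent of $e$ and crosses it oddly. We pull a thin finger of $f$ over every vertex of $W$ that is not an endpoint of $f$. Among the edges independent of $f$, only $e$ has exactly one endpoint in $W$, so only its crossing parity with $f$ changes. Doing this for all such $f$ gives an HT-drawing of $G+e$.

We may therefore assume that $G$ is connected and has an edge. Proposition~\ref{p:drawing} gives a virtual map $(C_G,L)$ such that either $\chi(C_G,L)>0$, or $\chi(C_G,L)=0$ and $L$ is non-orientable. By Theorem~\ref{t:embedding}, $G$ embeds into the sphere, the projective plane or the Klein bottle. In the first two cases we add crosscaps inside a face.
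\end{proof}

The same argument proves the strong Hanani--Tutte theorem on the sphere and on the projective plane.

\section{Reductions}\label{s:reductions}

In this section we prove Lemma~\ref{l:nonnegative} and Propositions~\ref{p:reduced} and~\ref{p:quadruple}. The face space of a modified map $(C',L')$ is always denoted by $K'$.

\paragraph{Detaching a corner.}
Let $h$ be a corner at a vertex $v$ that has at least two corners. Then $h\notin L_v$, and $L_v^h\cap H_v=\langle\one,h\rangle$. Hence $L_v^h=\langle h\rangle\oplus L'_v$, where $L'_v$ is a virtual rotation on $\Phi_v\setminus h$. To \emph{detach} $h$ means to make it a vertex of its own, with the virtual rotation $\langle h\rangle$, and to use $L'_v$ at $v$.

\begin{lemma}\label{l:detach}
Let $(C',L')$ arise from $(C,L)$ by detaching a corner. Then $\gamma(C',L')\le\gamma(C,L)$. If equality holds and $L'$ is orientable, then $L$ is orientable.
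\end{lemma}

\begin{proof}
We have $\chi(C')=\chi(C)+1$ and $K'\supseteq K\cap h^\perp$. If $L'$ is orientable, with an orientation $o$, then $q_o$ vanishes on $L_w$ for all $w\ne v$ and on the hyperplane $L_v\cap h^\perp$ of $L_v$.

Suppose first that the number of components does not change. The inequality follows. Equality requires a word $x\in K$ with $x\cdot h=1$. Then $0=q_o(x)=\sum_wq_o(x_w)=q_o(x_v)$, so $q_o$ vanishes on all of $L_v$.

Now suppose that $h$ and $v$ lie in different components of $C'$. Let $y\in M$ be the set of all flags of the component containing $h$. Then $y\in K'\setminus K$. Every $x\in K$ satisfies $0=x\cdot y=x\cdot h$, because $x$ is even at every vertex. Hence $\dim K'\ge\dim K+1$, and the inequality follows. Reversing $o$ on the component containing $h$ adds $x\cdot h$ to $q_o(x)$ for $x\in L_v$, and it does not change $q_o$ at the other vertices. So one of the two orientations shows that $L$ is orientable.
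\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nonnegative}]
We detach corners until every vertex has only one. The Euler genus of the final map is the sum of the Euler genera of the components of $P$ with their boundary circles capped. It is non-negative, and if it is zero, the final map is orientable. Now we apply Lemma~\ref{l:detach} to each step.
\end{proof}

\paragraph{Words of weight two and loops.}
Let $(C,L)$ be connected. A connected virtual map $(C',L')$ is an \emph{extension} of $(C,L)$ if
\begin{itemize}
\item $C$ embeds into $C'$ and $\chi(C',L')\ge\chi(C,L)$; and
\item if equality holds and $L'$ is orientable, then $L$ is orientable.
\end{itemize}
This relation is transitive, and an extension of a counterexample to Theorem~\ref{t:embedding} is again a counterexample.

\begin{lemma}\label{l:zip}
If some $L_v$ has a word $z$ of weight two, then $(C,L)$ has an extension with fewer sides.
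\end{lemma}

\begin{proof}
We have $L_v=\langle z\rangle\oplus L'_v$ for a self-dual code $L'_v$ on $\Phi_v\setminus z$. We remove the two flags of $z$ as follows.

If $z$ is a corner, then $\Phi_v=z$, and we forget the vertex $v$. If $z$ is not a side, this merges two sides into one. If $z$ is a side, it is a whole boundary circle, and we cap it by a disk.

If $z$ is not a corner, its flags lie in two different corners at $v$. If $z$ is not a side, we glue together short initial segments of the two sides that start at these flags, corner to corner. This merges the two sides into one. If $z$ is a side, we contract it to a point. In both cases the two corners merge into one, and $P$ remains a surface. A word of $L'_v$ that is a union of new corners extends, by $0$ or by $z$, to a word of $L_v\cap H_v$. Thus $L'_v$ is a virtual rotation.

In all four cases $C'$ contains a copy of $C$. After a gluing we find it by removing a thin sliver along the seam, and after a contraction by removing a small open disk touching the new corner. If $z$ is not a side, then $\chi(C')=\chi(C)$ and $K'\cong K$. If $z$ is a side, then $\chi(C')=\chi(C)+1$ and $K\cong\langle z\rangle\oplus K'$. So $\chi(C',L')=\chi(C,L)$. Finally, an orientation of the new surface induces an orientation of $P$ in which the flags of $z$ have opposite signs. Hence $L$ is orientable if $L'$ is.
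\end{proof}

\begin{lemma}\label{l:loop}
If $C$ has a loop, then $(C,L)$ has an extension with fewer sides.
\end{lemma}

\begin{proof}
Let $s$ be a loop at $v$. By Lemma~\ref{l:zip}, it suffices to find an extension $(C,L')$ with a word of weight two. We may assume that $s\notin L_v$. Every word of $K$ is orthogonal to $s$. So after replacing $L_v$ by $L_v^s$, the space defined by the formula for $K$ contains $K\oplus\langle s\rangle$. If $L_v^s$ is a virtual rotation, we are done.

Otherwise $L_v^s\cap H_v=\langle\one,h\rangle$, where $h=l+s$ and $l\in L_v\cap s^\perp$. By dimension, $L_v+H_v$ is the space of all even words on $\Phi_v$. We define $q(a+b):=a\cdot b$ for $a\in L_v$ and $b\in H_v$. This function is well defined, satisfies~\eqref{e:polar}, and vanishes on $L_v$ and $H_v$. Moreover, $q(s)=l\cdot h=0$, so $q$ vanishes on $L_v^s$.

Choose a corner $\{p,p'\}\subseteq h$ and a flag $r\in\Phi_v\setminus h$. By~\eqref{e:polar}, $q(\{p,r\})+q(\{p',r\})=1$. Let $z$ be the one of these two words with $q(z)=0$, and put $L'_v:=(L_v^s)^z$. Then $q$ vanishes on $L'_v$. We have $z\cdot h=1$, while $h$ is orthogonal to $H_v$ and to $L_v^s$. Hence
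\[
L'_v\cap H_v=L_v^s\cap z^\perp\cap H_v=\langle\one\rangle.
\]
The second modification costs at most one dimension of the face space, so $\dim K'\ge\dim K$. If some $q_o$ vanishes on $L'_v$, then it agrees with $q$ on $L'_v+H_v$, that is, on all even words. It then vanishes on $L_v$. Thus $(C,L')$ is an extension, and $z\in L'_v$.
\end{proof}

\paragraph{Parallel sides.}
In the next reduction we change the virtual rotations at two vertices simultaneously.

\begin{lemma}\label{l:bundle}
Suppose that two distinct vertices $u$ and $v$ are joined by at least three sides. Then $C$ has a virtual rotation system $L'$ such that $\chi(C,L')\ge\chi(C,L)$ and $L'_u$ has a word of weight two.
\end{lemma}

\begin{proof}
Let $B$ be the set of the sides joining $u$ and $v$. For $w\in\{u,v\}$, we write the words on $\Phi_w$ as $(b,r)$, where $b\in\Z_2^B$ and $r$ is a word on the remaining flags. By Lemma~\ref{l:codes}, the code
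\[
R_w:=\{(b,b')\colon (b,r)\in L_w\text{ and }(b',r)\in H_w\text{ for some }r\}
\]
is self-dual. Three sides of $B$ contain three words of weight two, and no two of these are orthogonal. So one of them, say $z$, satisfies $(0,z)\notin R_u\cup R_v$.

We construct a self-dual code $J\subseteq\Z_2^B\oplus\Z_2^B$ with $(0,z)\in J$ and $J\cap R_u=J\cap R_v=\langle\one\rangle$. We start with $J=\langle\one,(0,z)\rangle$. As long as $J\ne J^\perp$, the self-dual codes $R_u^J$ and $R_v^J$ are proper subspaces of $J^\perp$. Two proper subspaces do not cover a vector space, so we can add to $J$ a word of $J^\perp$ lying in neither. This keeps $J$ self-orthogonal and does not change $J\cap R_u$ or $J\cap R_v$.

For $w\in\{u,v\}$, we put
\[
L'_w:=\{(b',r)\colon (b,r)\in L_w\text{ and }(b,b')\in J\text{ for some }b\}.
\]
This code is self-dual and contains $(z,0)$. If $(b',r)\in L'_w\cap H_w$, the corresponding pair $(b,b')$ lies in $J\cap R_w$. Hence $b=b'$ and $(b',r)\in L_w\cap H_w$. So $L'_w$ is a virtual rotation. We keep $L$ at all other vertices.

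It remains to compare the face spaces. Let $I:=\{b\colon(b,0)\in J\}$. The projection of $J$ to the first summand is $I^\perp$, so its kernel has dimension $\dim I$. Let $x_B$ denote the restriction of $x\in K$ to $B$, and consider the space
\[
Y:=\{(x,b')\colon x\in K,\ (x_B,b')\in J\}.
\]
Replacing $x_B$ by $b'$ defines a linear map $Y\to K'$. Its kernel can be identified with the space $I_0$ of the words of $K$ that are contained in $B$ and belong to $I$. Since $L_u$ is self-orthogonal, $x_B$ is orthogonal to $I_0$ for every $x\in K$. The condition $x_B\in I^\perp$ therefore has codimension at most $\dim I-\dim I_0$ in $K$. We get $\dim Y\ge\dim K+\dim I_0$, and so $\dim K'\ge\dim K$.
\end{proof}

Lemma~\ref{l:bundle} may turn a non-orientable system into an orientable one. We deal with this by a topological argument.

\begin{proof}[Proof of Proposition~\ref{p:reduced}]
Let $(C,L)$ be a counterexample with the least number of sides. Lemmas~\ref{l:zip} and~\ref{l:loop} exclude words of weight two and loops. Suppose that three sides $s_1,s_2,s_3$ join $u$ and $v$. By Lemmas~\ref{l:bundle} and~\ref{l:zip} and by minimality, $C$ embeds into a closed surface $S$ with $\chi(S)\ge\chi(C,L)$. Since $(C,L)$ is a counterexample, $S$ is the torus, $\chi(C,L)=0$, and $L$ is non-orientable.

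Suppose that one of the simple closed curves $s_i\cup s_j$ is non-contractible in $S$. We shrink $C$ slightly so that it meets this curve only in $u$ and $v$. Then we cut $S$ along the curve and glue it back by a reflection fixing $u$ and $v$. This embeds $C$ into the Klein bottle, a contradiction.

So all three curves are contractible, and two of the three regions of $S\setminus(s_1\cup s_2\cup s_3)$ are disks. Every component of $P$ lies in the closure of one region. After renumbering, $s_2$ borders both disks, and the component of $P$ containing $s_2$ lies in the closed disk $\Delta$ bounded by $s_1\cup s_2$. Let $C_0\subseteq C$ be formed by the components of $P$ that lie in $\Delta$, and let $C_1$ be formed by the others. Then $s_2\subseteq C_0$, $s_3\subseteq C_1$ and $C_0\cap C_1=\{u,v\}$. In particular, $C_1$ is connected and has fewer sides than $C$.

We detach all corners of $C_0$ at $u$ and $v$. One component of the result is a virtual map $(C_1,L_1)$. By Lemmas~\ref{l:detach} and~\ref{l:nonnegative}, $\gamma(C_1,L_1)\le2$. If equality holds, the whole result is non-orientable, while its other components have Euler genus zero and are orientable. So $L_1$ is non-orientable in that case. By minimality, $C_1$ embeds into the sphere, the projective plane or the Klein bottle. We insert a copy of $\Delta$, with $C_0$ inside it, as a thin lens alongside $s_3$. This embeds $C$ into the same surface, a contradiction.
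\end{proof}

\paragraph{Crosscap quadruples.}
The last reduction replaces a crosscap quadruple by a star.

\begin{proof}[Proof of Proposition~\ref{p:quadruple}]
Let $W$ be a crosscap quadruple. We obtain $C'$ by removing the six digons on $W$ and joining a new vertex $t$ to each vertex of $W$ by a digon. Then $C'$ is connected, it has fewer sides, and $\chi(C')=\chi(C)+3$. In an embedding of $C'$, the four new digons lie in a disk that meets the rest of $C'$ only in the four points of $W$, on its boundary. We add a crosscap to this disk. We draw four edges of $K_4$ along the boundary and the two diagonals through the crosscap, and we thicken them to digons. This embeds $C$.

We now define $L'$. For $w\in W$, regard $\Lambda_w:=L_w(A_w)$ as a code on $A_w$. It contains no nonempty union of corners, since $A_w\ne\Phi_w$. So its three nonzero words have weight four, and their complements form a perfect matching of $A_w$. The codes $\Lambda_w+\langle\one\rangle$ thus form an ordinary rotation system of $K_4$. Its face space $K_0$ contains $K(W)\oplus\langle\one\rangle$, and $K(W)$ consists of the sets of faces with an even number of angles at every vertex. If $\dim K_0\ge4$, the faces are the four triangles of the tetrahedron, and this description gives $K(W)=0$. Hence
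\begin{equation}\label{e:K0}
\dim K(W)=2\qquad\text{and}\qquad K_0=K(W)\oplus\langle\one\rangle.
\end{equation}

Choose a word $m_w\in\Lambda_w^\perp$ of odd weight. We define $\varphi_w\colon\Lambda_w^\perp\to\Z_2^2$ by
\[
\varphi_w(a):=\bigl(a\cdot m_w,\ a\cdot(m_w+\one)\bigr).
\]
This map has kernel $\Lambda_w$ and sends $m_w$ and $m_w+\one$ to the two unit vectors. So it preserves the scalar product, and its graph is a self-dual code. We identify its two coordinates with the sides of the digon $wt$ and put
\begin{align*}
L'_w&:=\{(\varphi_w(a),r)\colon (a,r)\in L_w\},\\
L'_t&:=\{(\varphi_w(y_w))_{w\in W}\colon y\subseteq E(W),\ y_w\in\Lambda_w^\perp\text{ for all }w\in W\}.
\end{align*}
Here $a$ is the part of a word on $A_w$; for a word of $L_w$ it lies in $\Lambda_w^\perp$. These codes are self-dual by Lemma~\ref{l:codes}$(b)$.

If $(\varphi_w(a),r)\in L'_w$ is a union of corners, then $a\in\Lambda_w+\langle\one\rangle$. Adding a word of $\Lambda_w$ to $(a,r)$ then gives a word of $L_w\cap H_w$. So $L'_w$ is a virtual rotation. If the word of $L'_t$ given by $y$ is a union of corners, then $y\in K_0$, and this word is $0$ or $\one$ by~\eqref{e:K0}. So $L'_t$ is a virtual rotation. We keep $L$ at all other vertices.

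The maps $\varphi_w$ induce a linear map $K\to K'$ with kernel $K(W)$. Hence $\dim K'\ge\dim K-2$, and $\chi(C',L')\ge\chi(C,L)+1$.
\end{proof}

\section{Euler Characteristic of Vertex Sets}\label{s:euler}

In this section we fix a core $(C,L)$ with vertex set $X$. Its sides form a connected multigraph on $X$. A set $U\subseteq X$ is \emph{connected} if the multigraph $(U,E(U))$ is connected, and the \emph{components} of $U$ are understood in the same sense. Let $k(U)$ be the number of polygons with all vertices in $U$, and put
\[
\chi(U):=|U|-|E(U)|+k(U)+\dim K(U).
\]
This quantity is additive over the components of $U$, and $\chi(X)=\chi(C,L)$.

Let $\beta(U)$ be the dimension of the cycle space of $(U,E(U))$ modulo the boundaries of these $k(U)$ polygons. Since distinct polygons have no common side, $\beta$ is monotone under inclusion and superadditive on disjoint sets. For connected $U$ we have
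\[
\chi(U)=1-\beta(U)+\dim K(U).
\]
A connected set $U$ is \emph{cyclic} if $\beta(U)\ge1$ and \emph{bicyclic} if $\beta(U)\ge2$. It is a \emph{necklace} if $(U,E(U))$ arises from a cycle of length at least three by replacing every edge with a digon. A necklace has $\beta=1$.

\paragraph{Two inequalities.}
For $A\subseteq\Phi_v$ we put $f_v(A):=|A|-\dim L_v(A)-\dim H_v(A)$.

\begin{lemma}\label{l:inequalities}
Let $U\subseteq X$.
\begin{enumerate}[$(a)$]
\item We have $\chi(X)\le\chi(U)+\chi(X\setminus U)$.
\item Let $v\notin U$, and let $A$ be the set of flags at $v$ of the sides going to $U$. Then $\chi(U+v)\le\chi(U)+1-f_v(A)$.
\item If $\emptyset\ne A\subsetneq\Phi_v$, then $f_v(A)\ge1$. If $|A|\le5$ and $A$ meets at least two corners, then $f_v(A)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $\delta$ be the set of sides between $U$ and $X\setminus U$. For $x,y\in K$ we have $|x\cap y\cap\delta|\equiv\sum_{v\in U}x_v\cdot y_v=0$ modulo $2$. So the restriction of $K$ to $\delta$ has dimension at most $|\delta|/2$. The kernel of this restriction is $K(U)\oplus K(X\setminus U)$. Also, at most $|\delta|/2$ polygons have a side in $\delta$. These two contributions are offset by the $|\delta|$ sides.

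$(b)$ Adding $v$ adds one vertex and $|A|$ sides. Every new polygon has a corner contained in $A$, so there are at most $\dim H_v(A)$ of them. The map $x\mapsto x_v$ sends $K(U+v)$ to $L_v(A)$, with kernel $K(U)$.

$(c)$ If $A\ne\Phi_v$, then $L_v(A)\cap H_v(A)=0$, and both codes consist of even words. This gives the first claim. For the second, the sum $\dim L_v(A)+\dim H_v(A)$ is at most $0,1,2,3$ for $|A|=2,3,4,5$, respectively, by Observation~\ref{o:core}.
\end{proof}

\paragraph{Sets with few cycles.}
For $w\in U$, let $c_U(w)$ be the number of corners at $w$ that contain a flag of a side in $E(U)$.

\begin{lemma}\label{l:few}
Let $U\subseteq X$.
\begin{enumerate}[$(a)$]
\item Let $\beta(U)=0$, let $T\subseteq U$ be connected, and let $w\in U\setminus T$. Then all sides from $w$ to $T$ start in one corner at $w$. In particular, there are at most two of them.
\item If $U$ is connected, $|U|\ge2$ and $\beta(U)=0$, then at least two vertices $w\in U$ have $c_U(w)=1$.
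\item If $U$ is connected and each of its vertices lies on at least four sides of $E(U)$, then $U$ is bicyclic or a necklace.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Two such sides in different corners, together with a path in $T$, form a cycle that uses exactly one flag of some corner. This cycle is not a sum of boundaries of polygons.

For $(b)$ and $(c)$, we split $E(U)$ into \emph{strands}. A strand is either the whole boundary of a polygon or a maximal run of consecutive sides of a polygon. A strand of the first kind has as many corners as sides. A strand of the second kind has one more corner than sides. Every strand has at least two corners, so
\[
|U|+\beta(U)-1=|E(U)|-k(U)=\sum_{\text{strands}}(\text{number of corners}-1)\ge\frac12\sum_{w\in U}c_U(w).
\]
This gives $(b)$. In $(c)$ we have $c_U(w)\ge2$ for all $w$. If $\beta(U)\le1$, equality holds throughout. Then the sides of $E(U)$ fill exactly two corners at each vertex, so all strands are of the first kind. Each has two corners, and $U$ is a necklace.
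\end{proof}

\paragraph{Sets containing faces.}
The next lemma bounds $\chi(U)$ without reference to $L$.

\begin{lemma}\label{l:faces}
Suppose that there is no crosscap quadruple. Then every connected set $W\ne X$ with $K(W)\ne0$ has $\chi(W)\le-1$. Consequently, every connected set $U\ne X$ satisfies
\begin{equation}\label{e:max}
\chi(U)\le\max\{1-\beta(U),\,-1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be an inclusion-minimal counterexample to the first statement. Then $\chi(W)\ge0$, and~\eqref{e:max} holds for all connected proper subsets of $W$. For $v\in W$, let $A_v$ be the set of flags at $v$ of the sides in $E(W)$.

First, we show that every $A_v$ meets at least three corners. Otherwise $K(W)=K(W-v)$ by Observation~\ref{o:core}$(b)$. Summing over the components $T$ of $W-v$, we get
\[
1-\chi(W)=\beta(W)-\dim K(W)\ge\sum_T\bigl(1-\chi(T)\bigr).
\]
All terms on the right are non-negative. One component has $K(T)\ne0$, and its term is at least $2$. This is a contradiction.

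Second, we show that every component $T$ of $W-v$ is cyclic, for every $v\in W$. Suppose that $\beta(T)=0$. By the first step, $|T|\ge2$. Lemma~\ref{l:few}$(b)$ gives two vertices $t,t'$ with $c_T(t)=c_T(t')=1$. By the first step again, each of them sends two sides to $v$, from different corners. The set $W\setminus T$ is connected, so $\chi(W\setminus T)\le1$. We add the vertices of $T$ to it one at a time, starting with $t$ and keeping the added part connected. By Lemma~\ref{l:few}$(a)$, each new vertex sends between one and four sides to the earlier vertices. By Lemma~\ref{l:inequalities}, $\chi$ never increases, and it decreases at $t$ and at $t'$. Hence $\chi(W)\le-1$, a contradiction.

So every component of $W-v$ has $\chi\le0$, and
\[
0\le\chi(W)\le\chi(W-v)+1-f_v(A_v)\le1-f_v(A_v).
\]
Lemma~\ref{l:inequalities}$(c)$ now gives $|A_v|\ge6$ for every $v\in W$.

Finally, let $v\in W$ have a neighbour outside $W$. Then $f_v(A_v)=1$ and $\chi(W-v)=0$. By~\eqref{e:max}, no component of $W-v$ is bicyclic. So all of them are necklaces, by Lemma~\ref{l:few}$(c)$. Thus every $w\in W-v$ is adjacent to $v$, has exactly three neighbours in $W$, and has $|A_w|=6$. In particular, $w$ has a neighbour outside $W$, and the same argument applies with $w$ in place of $v$. It follows that $W$ consists of four vertices, pairwise joined by digons, and that $f_w(A_w)=1$ for each of them. The last equality says that $\dim L_w(A_w)=2$. Since $\beta(W)=3$ and $\chi(W)\ge0$, we have $\dim K(W)\ge2$. So $W$ is a crosscap quadruple, a contradiction.
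\end{proof}

\section{Classification of Cores and the Proof of Proposition~\ref{p:classification}}\label{s:classification}

We keep the notation of Sect.~\ref{s:euler}. We assume that $\chi(X)\ge0$ and that there is no crosscap quadruple.

\begin{lemma}\label{l:key}
The following statements hold.
\begin{enumerate}[$(a)$]
\item We have $\chi(X)=0$.
\item No bicyclic set is disjoint from a cyclic set.
\item Let $U\ne X$ be cyclic, and suppose that every vertex outside $U$ sends at most four sides to $U$. Then $X\setminus U$ is a necklace, and each of its vertices sends exactly four sides to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Choose $v$ such that $X-v$ is connected. Each vertex of $X-v$ lies on at least six sides of $E(X-v)$, so $X-v$ is bicyclic. By Lemma~\ref{l:inequalities}$(a)$ and~\eqref{e:max}, $\chi(X)\le-1+1$.

$(b)$ Two such sets extend to a partition of $X$ into two connected sets, one bicyclic and one cyclic. The same inequalities give $\chi(X)\le-1+0$.

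$(c)$ Every component of $X\setminus U$ is a necklace, by $(b)$ and Lemma~\ref{l:few}$(c)$. The union of $U$ and one component is bicyclic, so there is no other component. The last claim follows from Observation~\ref{o:core}$(a)$.
\end{proof}

\paragraph{Embedding small cores.}
The \emph{spine} of $C$ is the multigraph obtained by replacing every digon with an edge, and every other polygon with a star whose centre is joined to its corners. An embedding of the spine thickens to an embedding of $C$ if the cyclic order at each centre agrees, up to reversal, with the order along the polygon. For triangles this is automatic.

We use three standard facts. The graph $K_{4,4}$ embeds into the Klein bottle~\cite{Rin65}, and hence so do its minors. The graph $K_6$ triangulates $\RP^2$, with faces
\begin{equation}\label{e:K6}
012,\ 023,\ 034,\ 045,\ 015,\ 124,\ 235,\ 134,\ 245,\ 135.
\end{equation}
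A single crossing in a drawing on $\RP^2$ can be removed by adding a crosscap, which gives an embedding into the Klein bottle.

\begin{proof}[Proof of Proposition~\ref{p:classification}]
By Lemma~\ref{l:key}$(a)$, it remains to embed $C$. Let $G$ be the simple graph on $X$ in which two vertices are adjacent if a side joins them. We distinguish three cases.

\paragraph{Case 1: Some two parallel sides do not bound a digon.}
Let these sides join $u$ and $v$. The set $\{u,v\}$ is cyclic. By Lemma~\ref{l:key}$(c)$, the other vertices form a necklace $w_1\dots w_m$, and each $w_i$ sends two sides to $u$ and two sides to $v$.

Suppose that $m\ge4$. By Lemmas~\ref{l:few}$(c)$ and~\ref{l:key}$(b)$, both $\{u,w_1,w_2\}$ and $\{v,w_3,\dots,w_m\}$ are necklaces. Rotating the indices, we see that $u$ and $v$ are joined to every $w_i$ by a digon. The two remaining flags at $u$ then form a corner, and so do the two remaining flags at $v$. So our two sides bound a digon, a contradiction.

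Hence $m=3$, and there are $5$ vertices and $20$ sides. For $x\in K$, the word $x_u$ lies in a space of dimension $4$. If $x_u=0$, then $x_v$ lies in a space of dimension at most $2$, and if also $x_v=0$, then $x=0$; both claims follow from Observation~\ref{o:core}. So $\dim K\le6$. Since $0=5-20+k(X)+\dim K$, there are at least nine polygons. Not all of them are digons, so those that are not form either one quadrilateral or two triangles. Their sides come in parallel pairs.

Two triangles must then have the same three vertices. The spine is $K_{3,4}$ with one more edge inside the part of size four. This is a minor of $K_{4,4}$.

A quadrilateral must pass through vertices $a,b,a,c$ in this order. The spine arises from $K_5$ by removing $ab$ and $ac$ and adding a centre $t$ joined to $a,b,a,c$. By~\eqref{e:K6}, we can embed $K_5$ into $\RP^2$ with $abc$ as a face. We place $t$ in this face and join it to $a$, $b$ and $c$. The second edge from $t$ to $a$ starts between $tb$ and $tc$ and crosses only $tb$. We remove this crossing by a crosscap.

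\medskip
In the remaining cases, every edge of $G$ is either a digon or a \emph{single} side. The polygons other than digons use single sides only; we call them \emph{long}. Thus $\beta(U)$ is the cycle rank of $G[U]$ minus the number of long polygons in $U$. We call a cycle of $G$ \emph{essential} if it is not the boundary of a long polygon. Its vertex set is then cyclic. If two distinct cycles share an edge, at least one of them is essential.

\paragraph{Case 2: All parallel sides bound digons, and $G$ contains no $K_4$.}
Since $G$ has minimum degree at least four, it has an essential cycle. Let $U$ be a shortest one. It is induced, since a chord would give two shorter cycles sharing an edge.

Every vertex $w\notin U$ has at most two neighbours in $U$. For $|U|=3$ this holds because there is no $K_4$. For $|U|\ge4$, three neighbours would split $U$ into three arcs, two of which have length at most $|U|-3$. With $w$, these arcs would give two shorter cycles sharing an edge.

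By Lemma~\ref{l:key}$(c)$, $W:=X\setminus U$ is a necklace, and each of its vertices is joined by digons to exactly two vertices of $U$. The boundary of a long polygon could now only be the cycle $U$, which is essential. So all polygons are digons, the spine is $G$, and $U$ is a shortest cycle of $G$. A vertex of $W$ lies on a cycle of length at most $|U|/2+2$, so $|U|\le4$.

Suppose that $U=u_1u_2u_3u_4$. There are no triangles, so the vertices along $W$ are joined alternately to $u_1,u_3$ and to $u_2,u_4$. If $|W|\ge6$, we find two disjoint copies of $K_{2,3}$, contrary to Lemma~\ref{l:key}$(b)$. Hence $|W|=4$ and $G=K_{4,4}$.

Suppose that $|U|=3$. We label each $w\in W$ by the vertex of $U$ that is not adjacent to it. Adjacent vertices have different labels, as there is no $K_4$. If $u$ is the label of $w$, then $U-u+w$ is a triangle avoiding $u$. The argument above applies to this triangle and shows that $u$ has exactly four neighbours. So every label that occurs does so exactly $|W|-2$ times. Either three labels occur and $|W|=3$, or two labels occur and $|W|=4$. In the first case $G$ is the octahedron, which is planar. In the second case $G=K_{3,3,1}$, which arises from $K_{4,4}$ by contracting an edge.

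\paragraph{Case 3: All parallel sides bound digons, and $G$ contains $K_4$.}
We first show that $|X|\le6$. Every $4$-clique $Q$ is bicyclic, since it contains at most one long polygon. Hence $\beta(X\setminus Q)=0$. By Lemma~\ref{l:few}$(b)$, some vertex $x\notin Q$ sends at most two sides to $X\setminus Q$, and so at least six sides to $Q$.

We can choose $Q$ and $x$ so that $Q-p+x$ is bicyclic for every $p\in Q$. Indeed, $x$ is either adjacent to all of $Q-p$ or joined by digons to two of its vertices. So $Q-p+x$ is bicyclic, unless $Q-p$ bounds a triangular polygon $abc$ and $x$ is joined by digons to $p$ and to, say, $a$ and $b$. In that situation the clique $\{x,p,a,b\}$ contains no triangular polygon. We take this clique as $Q$ and choose $x$ again.

Put $Y:=X\setminus(Q+x)$. By Lemma~\ref{l:key}$(b)$, $\beta(Y+p)=0$ for every $p\in Q$. Let $T$ be a component of $Y$. By Lemma~\ref{l:few}$(a)$, it sends at most two sides to each vertex of $Q$, so at most ten sides leave $T$. The same lemma gives $|E(T)|\le2(|T|-1)$, so at least $8|T|-4(|T|-1)$ sides leave $T$. Hence $|T|=1$.

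Suppose that $Y$ contains two vertices $y$ and $z$. Together they send at most two sides to $x$. So $y$ sends at least six sides to $Q$, and we may assume that $z$ sends at least seven. We claim that $\{x,y,r,s\}$ is bicyclic for some $r,s\in Q$. If $x$ and $y$ are adjacent, we take two of their common neighbours in $Q$. Otherwise $y$ is joined by digons to all of $Q$; we take a vertex $r$ joined to $x$ by a digon and another neighbour $s$ of $x$. Now $z$ and the other two vertices of $Q$ form a triangle. It is essential, because one of its edges at $z$ is a digon. This contradicts Lemma~\ref{l:key}$(b)$, and so $|X|\le6$.

If $|X|=5$, all edges are digons and the spine is $K_5$. Let $|X|=6$. A vertex lies on an even number of sides, and on at least eight. So a vertex on a single side is adjacent to all others, by two single sides and three digons. The long polygons are therefore bounded by vertex-disjoint cycles of $G$.

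No polygon has five or more sides. Otherwise four consecutive vertices of it form a clique $U$ with $\beta(U)=3$. The two middle vertices have $c_U=2$, so Observation~\ref{o:core}$(b)$ gives $K(U)=0$ and $\chi(U)=-2$. The two vertices outside $U$ are adjacent. Thus $\chi(X)\le-2+1$, a contradiction.

If there is no long polygon, or just one triangle, then $C$ embeds into $\RP^2$ by~\eqref{e:K6}, and hence into the Klein bottle. If there are two triangles, the spine is a subgraph of $K_{4,4}$. The last possibility is one quadrilateral, which we label $0123$. In~\eqref{e:K6} we remove the edge $02$ and place the centre of the quadrilateral in the resulting face. We redraw $02$ through the faces $045$ and $245$, and we remove its only crossing by a crosscap.
\end{proof}

\section{Counterexample on the Triple Torus}\label{s:triple}

In this section we prove Theorem~\ref{t:triple}.

\paragraph{The graph.}
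We start with a triangulated cylinder on the vertex set $\Z_{108}\times\{0,\dots,18\}$. The vertex $(i,j)$ is joined to $(i+1,j)$ and, if $j<18$, to $(i,j+1)$ and $(i+1,j+1)$. We split $\Z_{108}$ into six \emph{segments} $I_s:=\{18s,\dots,18s+17\}$, where $s=0,\dots,5$. We add three vertices $v_0,v_1,v_2$, with indices taken modulo $3$. For $i\in I_s$, we join $(i,0)$ to $v_s$ and $(i,18)$ to $v_{-s}$. Let $G$ be the resulting graph.

An orientation of the cylinder directs its two boundary circles in opposite senses of $i$. So both directed circles meet the attached vertices in the same cyclic order, which is $v_0,v_1,v_2,v_0,v_1,v_2$ for a suitable orientation.

\paragraph{The drawing.}
Let $F$ be the multigraph on the vertices $p,q,a,b,c$ with twelve edges $a_i,b_i,c_i$, where $i=1,\dots,4$. The letter of an edge is one of its endpoints. The other endpoint is $p$ for $i=1,2$ and $q$ for $i=3,4$.

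\begin{lemma}\label{l:stars}
The multigraph $F$ has a drawing on the oriented surface of genus two in which edges with different letters cross evenly, and the rotations at $p$ and at $q$ both read $a,b,c,a,b,c$.
\end{lemma}

\begin{proof}
Mark twelve points $a_1,b_1,c_1,\dots,a_4,b_4,c_4$ in this order on a circle in the plane. Outside the circle, join $p$ to the first six and $q$ to the last six, without crossings. Place $a,b,c$ at the points $a_1,b_1,c_1$, and complete the other nine edges by chords. The rotations at $p$ and $q$ are as required, for a suitable orientation of the plane. The edges with index $1$ have no crossings. For $i,j\ge2$, each of the pairs $(a_i,b_j)$, $(a_i,c_j)$, $(b_i,c_j)$ crosses exactly when $i\le j$.

Next we pull a finger of $a_2$ and a finger of $c_2$ over $q$, and we let $b_3$ wind once around $q$. Each of these three edges changes its crossing parity with every other edge at $q$. The rotations do not change. With rows and columns indexed by $2,3,4$, the crossing parities are now
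\[
\bigl(\crno(a_i,b_j)\bigr)=\begin{pmatrix}1&0&0\\0&0&1\\0&1&1\end{pmatrix},\quad
\bigl(\crno(a_i,c_j)\bigr)=\begin{pmatrix}1&0&0\\1&1&1\\1&0&1\end{pmatrix},\quad
\bigl(\crno(b_i,c_j)\bigr)=\begin{pmatrix}1&1&1\\1&0&0\\1&0&1\end{pmatrix}.
\]

We attach two handles inside a small disk that misses the drawing. The first homology group over $\Z_2$ is then $\Z_2^4$, with intersection form $\omega(x,y)=x_1y_2+x_2y_1+x_3y_4+x_4y_3$. We assign a class $y(e)$ to each of the nine edges as follows.
\[
\begin{array}{c|ccc|ccc|ccc}
e&a_2&a_3&a_4&b_2&b_3&b_4&c_2&c_3&c_4\\\hline
y(e)&1010&1101&0100&0110&1010&1111&1110&0101&1000
\end{array}
\]
The values $\omega(y(e),y(f))$ for edges with different letters are exactly the entries of the three matrices. For each of these edges $e$, we draw a closed curve of class $y(e)$ on the handles and splice it into $e$ by two parallel arcs. Parallel arcs create crossings in pairs. So $\crno(e,f)$ changes by $\omega(y(e),y(f))$, and the parities involving an edge with index $1$ do not change.
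\end{proof}

\begin{corollary}\label{c:drawing}
The graph $G$ has an HT-drawing on the orientable surface of genus three.
\end{corollary}

\begin{proof}
In the drawing from Lemma~\ref{l:stars}, we rename $a,b,c$ to $v_0,v_1,v_2$ and remove small disks around $p$ and $q$. We replace each of the twelve edges by $18$ parallel copies. The rotations at $p$ and $q$ agree, so we can glue in the triangulated cylinder in such a way that the surface is orientable and each copy ends at a neighbour of its vertex $v_s$. This gives a drawing of $G$ on the surface of genus three. Two edges cross oddly only if they share one of the vertices $v_0,v_1,v_2$.
\end{proof}

\paragraph{The genus.}
The last step of the following proof is the face count of Fulek and Kyn\v{c}l~\cite{FK19a}.

\begin{lemma}\label{l:genus}
The graph $G$ has genus at least four.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices, $m$ edges and $t$ triangles. The triangles are those of the cylinder and those of the twelve fans over the segments. Each edge lies in two triangles, except for $36$ edges that lie in one. These are the $24$ extreme edges of the fans and the $12$ boundary edges between consecutive segments. Hence $2m=3t+36$. Moreover, $n-m+t=3-12=-9$.

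Suppose that $G$ has a cellular embedding of genus at most three. By Euler's formula it has at least $t+5$ faces. Let $b$ be the number of triangles that do not bound a face. Then at least $b+5$ faces have length at least four, so
\[
3t+36\ge3(t-b)+4(b+5),
\]
and $b\le16$.

A \emph{ring} consists of the triangles between two consecutive rows of the cylinder. A \emph{strip} consists of the triangles between two consecutive columns of the same segment, together with the two fan triangles at their ends. There are $18$ rings, and there are $17$ strips in each segment. So we can choose one ring, and one strip in each segment, all of whose triangles bound faces. The union of the chosen triangles is an annulus with twelve boundary points identified to $v_0,v_1,v_2$. It has Euler characteristic $-9$.

Let $G'$ be the graph formed by the edges of the chosen triangles. The induced rotation system of $G'$ has genus at most three, and the chosen triangles are still faces. So it has at least five other faces. The chosen triangles are connected through common edges, so the embedding orients them coherently with one orientation of the cylinder. The other faces are composed of the twelve boundary paths of the annulus between consecutive identified points. Each path is used once, in the direction opposite to its triangles. By the construction of $G$, either every path increases the index of $v_s$ by one, or every path decreases it by one. Each face therefore uses at least three paths, and there are at most four such faces. This is a contradiction.
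\end{proof}

Theorem~\ref{t:triple} follows from Corollary~\ref{c:drawing} and Lemma~\ref{l:genus}. Genus is additive over components~\cite{BHKY62}, so $k$ disjoint copies of $G$ have genus at least $4k$, while they have an HT-drawing on the orientable surface of genus $3k$.

\end{document}
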